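\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\oF}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\conv}[1]{\xrightarrow{\,#1\,}}

\title{Relaxation of Measurable, Extended Real-Valued Integrands under Linear Differential Constraints}
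\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the compensated compactness setting, the lower semi-continuous envelope of an integral functional is shown to be the integral of the closed $\A$-$p$ quasiconvex envelope. The integrand need only be measurable, with values in $[0,\infty]$. The operator $\A$ may have any order and bounded measurable coefficients, no rank condition is imposed, and $1\le p\le\infty$. For constant-rank operators and continuous, $p$-coercive integrands of convex growth we also construct recovery sequences that are exactly $\A$-free. This requires no polynomial upper bound when $p>N-1$, where $N$ is the space dimension.
\end{abstract}

\section{Introduction}

To relax a variational problem is to replace its energy by the greatest lower semi-continuous functional below it. We study this operation for
$$\II_F[V]:=\int_\Omega F(x,V(x))\dd x,\qquad V\colon\Omega\subset\R^N\to\R^n,$$
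under a constraint given by a linear differential operator $\A$ of order $k$. The test sequences satisfy $V_j\rightharpoonup V$ in $\LL^p$. The constraint may be imposed \emph{asymptotically}, as $\A V_j\to\A V$ in $\WW^{-k,p}$, or \emph{exactly}, as $\A V_j=0$.

For constant-rank operators and continuous integrands of $p$-growth the two choices lead to the same theory. Fonseca and M\"uller \cite{FM} characterised lower semi-continuity by $\A$-quasiconvexity, and Braides, Fonseca and Leoni \cite{BFL} computed the relaxation. Later work, still under the constant-rank condition, covers $(p,q)$-growth \cite{FLM}, linear growth \cite{ADR} and regular variable coefficients \cite{DF}.

Without an upper bound on $F$ the relevant notion is closed quasiconvexity, which asks for Jensen's inequality against homogeneous Young measures (see \cite{Pedregal}). Kristensen \cite{Kristensen} showed that it characterises lower semi-continuity under the asymptotic $\curl$ constraint. Our starting point is the main theorem of Prosinski \cite{Prosinski}. It identifies the relaxation under the asymptotic constraint with $\II_{\oF}$, where $\oF$ is the closed $\A$-$p$ quasiconvex envelope. There $1<p<\infty$, the operator has order one, constant coefficients and constant rank, and the extended real-valued integrand $F=F(\xi)$ is continuous with $F(\xi)\ge C|\xi|^p-C^{-1}$. It is also suggested in \cite{Prosinski} that continuity cannot be dispensed with.

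Under the exact constraint less is known for such integrands. For gradients, Anza Hafsa and Mandallena \cite{AM} obtained integral representations for integrands with convex effective domain, which cover convex growth when $p>N$. For general $\A$, Skipper and Wiedemann \cite{SW} proved lower semi-continuity along sufficiently integrable sequences with values in a convex set. The recent counterexamples of Campos Cordero, Kalayanamit and Kristensen \cite{CKK} on the truncation of gradients show that non-convex domains can be a real obstacle.

\subsection{Announcement of results}

Theorem \ref{thm:main} shows that the lower semi-continuous envelope is $\II_{\oF}$ without any of the hypotheses of \cite{Prosinski} listed above. It applies to every measurable $F(x,\xi)\in[0,\infty]$ with $\II_F\not\equiv\infty$, every $p\in[1,\infty]$, and every operator
\begin{equation}\label{eq:A}
\A V=\sum_{|\alpha|=k}\partial^\alpha(A_\alpha V),\qquad A_\alpha\in\LL^\infty(\Omega;\R^{d\times n}),\quad k\ge1 .
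\end{equation}
Coercivity is needed only to reach the envelope along a single sequence. In particular, closed $\A$-$p$ quasiconvexity is equivalent to lower semi-continuity in this generality.

Theorem \ref{thm:exact} strengthens the conclusion for constant-rank operators. Suppose that $F$ is continuous and comparable to a convex function $G$, which is finite near the origin and lies between the powers $p$ and $q$, where
\begin{equation}\label{eq:pq}
1<p<\infty,\qquad p\le q\le\infty,\qquad (N-1)\Big(\frac1p-\frac1q\Big)<1 .
\end{equation}
Then every $\A$-free field has an $\A$-free recovery sequence. If $p>N-1$, and so for all $p>1$ in the plane, one may take $q=\infty$; then $G$ may grow arbitrarily fast and take the value $+\infty$. For these integrands ordinary $\A$-quasiconvexity implies closed $\A$-$p$ quasiconvexity (Corollary \ref{cor:qc}). To our knowledge the range $N-1<p\le N$, $q=\infty$ is new even for gradients. Convex growth cannot simply be omitted (Proposition \ref{prop:example}). We do not know whether the last inequality in \eqref{eq:pq} can.

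Section 2 describes the Young measures that we use. Section 3 proves both theorems, and the Appendix contains the counterexample.

\section{Notation and preliminary results}

The set $\Omega\subset\R^N$ is open and bounded, and $Q=(0,1)^N$. We fix a radial probability density $\rho\in C_c^\infty(B_1)$ and put $\rho_s=s^{-N}\rho(\cdot/s)$. The space $\WW^{-k,p}$ consists of the distributions $\sum_{|\alpha|\le k}\partial^\alpha f_\alpha$ with $f_\alpha\in\LL^p$, and carries the quotient norm. For $1\le p<\infty$ we write
$$V_j\conv{p}V\quad\text{if}\quad V_j\rightharpoonup V\text{ in }\LL^p(\Omega)\ \text{ and }\ \A V_j\to\A V\text{ in }\WW^{-k,p}(\Omega).$$
For $p=\infty$ we ask for weak* convergence in $\LL^\infty$, and for $\A V_j\to\A V$ in $\WW^{-k,r}$ for all $r<\infty$. Lower semi-continuity of functionals is always sequential and refers to this convergence. A sequence is \emph{$p$-equiintegrable} if $\{|V_j|^p\}$ is equiintegrable or, for $p=\infty$, if it is uniformly bounded.

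Let $\mathcal P_1$ be the Polish space of probability measures on $\R^n$ with finite first moment, with the Wasserstein distance. Convergence in it is weak convergence together with convergence of first moments. We write $\bar\mu$ for the centre of mass of $\mu$ and $\|\mu\|_p$ for the norm of the identity map in $\LL^p(\mu)$.

An \emph{integrand} is a Lebesgue$\,\otimes\,$Borel measurable function $H\colon\Omega\times\R^n\to[0,\infty]$. It is \emph{normal} if each $H(x,\cdot)$ is lower semi-continuous. We need two classical theorems, for which see \cite{Pedregal} and \cite[Chapter III]{CV} respectively.

\begin{theorem}\label{thm:YM}
A sequence bounded in $\LL^1$ has a subsequence $V_j$ generating a Young measure $\{\nu_x\}$. This measure is unaffected by perturbations that tend to $0$ in measure. For each normal integrand $H$,
$$\liminf_j\II_H[V_j]\ge\int_\Omega\langle H(x,\cdot),\nu_x\rangle\dd x .$$
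Suppose also that $\II_H[V_j]<\infty$, and that the $V_j$ take values in a closed set $K$ such that each $H(x,\cdot)\colon K\to[0,\infty]$ is continuous. Then $\{H(\cdot,V_j)\}$ is equiintegrable if and only if the right-hand side is finite and equals $\lim_j\II_H[V_j]$.
\end{theorem}

The last assertion follows by applying the inequality to $\min(H,R)$ and $R-\min(H,R)$, both redefined as $+\infty$ off $K$, and letting $R\to\infty$.

\begin{theorem}\label{thm:selection}
Let $X$ be a Polish space and let $S\subset\Omega\times X$ be Lebesgue$\,\otimes\,$Borel measurable. The projection of $S$ to $\Omega$ is Lebesgue measurable, and on it there is a measurable map into $X$ whose graph lies in $S$.
\end{theorem}

In the rest of this section $\A$ has constant coefficients. The next two results adapt the localisation and truncation arguments of \cite{FM}. No rank condition is needed, because we do not project onto $\ker\A$.

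\begin{lemma}\label{lem:cut}
(i) If $1\le p<\infty$, $U_j\conv{p}0$ and $\zeta\in C_c^\infty(\Omega)$, then $\A(\zeta U_j)\to0$ in $\WW^{-k,p}(\R^N)$.

(ii) If $1\le p\le\infty$, $U_j\conv{1}0$ and $\{U_j\}$ is $p$-equiintegrable, then $U_j\conv{p}0$.
\end{lemma}

\begin{proof}
(i) Let $h_j\rightharpoonup0$ in $\LL^p(\Omega)$, extended by zero. Then $\kappa*h_j\to0$ in $\LL^p(\R^N)$ for $\kappa\in C_c$, and by density for $\kappa\in\LL^1$. The fundamental solution $\kappa$ of $1-\Delta$ lies in $\WW^{1,1}$, so $h_j=\kappa*h_j-\operatorname{div}(\nabla\kappa*h_j)\to0$ in $\WW^{-1,p}$. Now use
$$\A(\zeta U_j)=\zeta\A U_j+\sum_{|\alpha|<k}\partial^\alpha(a_\alpha U_j),\qquad a_\alpha\in C_c^\infty(\Omega).$$

(ii) It suffices to treat $1<p<\infty$. By equiintegrability, $\sup_j\|(1-\zeta)U_j\|_p$ can be made arbitrarily small, so we may replace $U_j$ by $\zeta U_j$. After a sufficiently fine mollification, (i) gives $\A U_j=\sum_{|\alpha|\le k}\partial^\alpha f_{\alpha,j}$ in $\R^N$, with $f_{\alpha,j}\in\LL^1\cap\LL^2$ tending to $0$ in $\LL^1$.

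The operators $(1-\Delta)^{-k/2}\partial^\alpha$, $|\alpha|\le k$, are of weak type $(1,1)$ and bounded on $\LL^r$ for $1<r<\infty$ (see \cite{Stein}). Hence $g_j:=(1-\Delta)^{-k/2}\A U_j$ tends to $0$ in weak $\LL^1$ and is bounded in $\LL^p$. It therefore tends to $0$ in $\LL^r$ for $1<r<p$. We can split $U_j$ into a part bounded in $\LL^{2p}$ and a part uniformly as small as we wish in $\LL^p$. The same is then true of $g_j$, so $\sup_j\int_{\{|g_j|>R\}}|g_j|^p\to0$ as $R\to\infty$. Thus $g_j\to0$ in $\LL^p(\R^N)$, which is the claim.
\end{proof}

\begin{defi}
We write $\mu\in\HH^p=\HH^p(\A)$ if the homogeneous Young measure $\mu$ is generated on $Q$ by a sequence with $V_j\conv{p}\bar\mu$.
\end{defi}

\begin{proposition}\label{prop:YM}
Let $1\le p\le\infty$.

(i) $\HH^p=\{\mu\in\HH^1\colon\|\mu\|_p<\infty\}$, and this is a Borel subset of $\mathcal P_1$.

(ii) If $V_j\conv{p}V$ and $\{V_j\}$ generates $\{\nu_x\}$, then $\nu_x\in\HH^p$ and $\bar\nu_x=V(x)$ for a.e.\ $x$.

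(iii) Let $x\mapsto\nu_x\in\HH^1$ be measurable, with $x\mapsto\|\nu_x\|_p$ in $\LL^p(\Omega)$. Then $\{\nu_x\}$ is generated by a $p$-equiintegrable sequence $V_j\conv{p}\bar\nu$, where $\bar\nu(x)=\bar\nu_x$.
\end{proposition}

\begin{proof}
By translation we may assume that all centres of mass vanish. For a bounded open set $\omega$ let $\Y(\omega)$ be the set of Young measures generated by sequences $U_j\conv{1}0$ on $\omega$. Thus a centred family $\nu$ belongs to $\Y(\omega)$ exactly when there are $U_j$ with $\A U_j\to0$ in $\WW^{-k,1}(\omega)$ and $\mathrm dx\otimes\delta_{U_j(x)}\to\mathrm dx\otimes\nu_x$ in the Wasserstein distance on $\omega\times\R^n$. A diagonal argument shows that $\Y(\omega)$ is closed for this distance. In particular $\HH^1$ is closed in $\mathcal P_1$.

The classes $\Y$ are stable under restriction, translation and dilation of the domain. They are also stable under gluing. Indeed, let $\omega_i\subset\omega$ be finitely many disjoint open sets, and let $U^i_j\conv10$ generate $\nu^i$ on $\omega_i$. For cut-off functions $\zeta_i\in C_c^\infty(\omega_i)$, Lemma \ref{lem:cut}(i) gives $\sum_i\zeta_iU_j^i\conv10$ on $\omega$. Letting $\zeta_i\uparrow1$, we see that the family equal to $\nu^i$ on $\omega_i$ and to $\delta_0$ elsewhere belongs to $\Y(\omega)$.

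Let $\nu\in\Y(\Omega)$ and let $Q'\subset\Omega$ be a cube parallel to $Q$. Tile $Q$ by $m^N$ rescaled copies of $\nu|_{Q'}$ and let $m\to\infty$. This gives $|Q'|^{-1}\int_{Q'}\nu_x\dd x\in\HH^1$. Lebesgue's differentiation theorem now proves (ii) for $p=1$. Conversely, a family as in (iii) is a limit in $\LL^1(\Omega;\mathcal P_1)$ of families that equal a centred element of $\HH^1$ on each of finitely many disjoint cubes, and $\delta_0$ elsewhere. Gluing and closedness prove (iii) for $p=1$.

Now let $p>1$ in (iii), and let $U_j\conv10$ generate $\nu$. Denote by $\pi_R$ the projection onto the closed ball of radius $R$. If $p<\infty$, choose $R_j\to\infty$ so slowly that $\int|\pi_{R_j}U_j|^p\to\int\|\nu_x\|_p^p$. If $p=\infty$, take $R_j=\operatorname{ess\,sup}\|\nu_x\|_\infty$. In both cases $\pi_{R_j}U_j-U_j\to0$ in $\LL^1$, and $\{\pi_{R_j}U_j\}$ is $p$-equiintegrable. Lemma \ref{lem:cut}(ii) completes (iii). Finally, the Young measure of a sequence bounded in $\LL^p$ has $\|\nu_x\|_p<\infty$ a.e. Together with (iii) this gives (i), and then (ii) for all $p$.
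\end{proof}

Suppose next that $\A$ has \emph{constant rank}, meaning that the rank of its Fourier symbol $\mathbb A(w)$ is the same for all $w\in\R^N\setminus\{0\}$. By a theorem of Rai\c{t}\u{a} \cite{Raita}, there is a homogeneous constant-coefficient operator $\B$ of positive order with $\operatorname{im}\mathbb B(w)=\ker\mathbb A(w)$ for $w\ne0$. The Moore--Penrose inverses are smooth and homogeneous off the origin, and $\mathbb B\mathbb B^++\mathbb A^+\mathbb A=\mathrm{Id}$.

Fix a real, even $\widehat\varphi\in C_c^\infty$ equal to $1$ near $0$. Put $\widehat\Gamma=(1-\widehat\varphi)\mathbb B^+$, $\widehat\Lambda=(1-\widehat\varphi)\mathbb A^+$ and $TY=\B(\Gamma*Y)$. Then
\begin{equation}\label{eq:Helmholtz}
Y=TY+\varphi*Y+\Lambda*\A Y .
\end{equation}
We use the following standard facts \cite[Chapter VI]{Stein}. Outside any ball about $0$, the kernels $\Gamma$ and $\Lambda$ agree with Schwartz functions. For $1<p<\infty$, convolution with $\Lambda$ maps $\WW^{-k,p}$ boundedly to $\LL^p$. Lastly, $T$ is a Calder\'on--Zygmund operator whose kernel satisfies $|\mathcal K(x)|+|x||\nabla\mathcal K(x)|\le C|x|^{-N}$.

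\begin{lemma}\label{lem:projection}
Let $\A$ have constant rank, $1<p<\infty$, $U_j\conv p0$ and $\zeta\in C_c^\infty(\Omega)$. There are $\A$-free fields $\phi_j$ of mean zero, supported in a fixed compact subset of $\Omega$, with $\|\phi_j-\zeta U_j\|_p\to0$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near the support of $\zeta$, and let $\phi_j=\B(\eta\,\Gamma*(\zeta U_j))$. By \eqref{eq:Helmholtz},
$$\phi_j-\zeta U_j=[\B,\eta]\,\Gamma*(\zeta U_j)-\eta\,\varphi*(\zeta U_j)-\eta\,\Lambda*\A(\zeta U_j).$$
The first two terms have smooth kernels, so they tend to $0$. The third does so by Lemma \ref{lem:cut}(i).
\end{proof}

Letting $\zeta\uparrow1$, we see that in this case $\HH^p$ consists of the homogeneous Young measures generated by $\A$-free sequences converging weakly in $\LL^p$. The definitions below therefore extend those of \cite{Prosinski}.

\section{Closed $\A$-$p$ quasiconvexity and relaxation}

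\begin{defi}
Let $\A$ have constant coefficients. A lower semi-continuous $f\colon\R^n\to[0,\infty]$ is \emph{closed $\A$-$p$ quasiconvex} if $f(\bar\mu)\le\langle f,\mu\rangle$ for all $\mu\in\HH^p(\A)$.

For an operator \eqref{eq:A}, let $\A_x=\sum A_\alpha(x)\partial^\alpha$ be the operator frozen at $x$. For an integrand $F$, we define $\oF(x,\cdot)$ as the supremum of all closed $\A_x$-$p$ quasiconvex functions below $F(x,\cdot)$.
\end{defi}

This supremum is itself closed $\A_x$-$p$ quasiconvex. The coefficients are assumed constant until the statement of Theorem \ref{thm:main}.

\subsection{Sufficiency}

\begin{proposition}\label{prop:suff}
If $H$ is a normal integrand and $H(x,\cdot)$ is closed $\A$-$p$ quasiconvex for a.e.\ $x$, then $\II_H$ is lower semi-continuous.
\end{proposition}

\begin{proof}
Let $V_j\conv pV$. Pass to a subsequence that realises the lower limit and generates a Young measure $\nu$. By Theorem \ref{thm:YM} and Proposition \ref{prop:YM}(ii), $\lim\II_H[V_j]\ge\int\langle H(x,\cdot),\nu_x\rangle\dd x\ge\II_H[V]$.
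\end{proof}

\subsection{Quasiconvex envelope}

For a coercive, lower semi-continuous integrand the envelope is obtained in \cite{Prosinski} by a single minimisation over Young measures. Lacking compactness, we alternate this minimisation with lower semi-continuous regularisation. Let $D$ range over the open balls in $\R^n$ with rational centre and radius, and set
$$\RR H(x,\xi):=\sup_{D\ni\xi}\ \inf\{\langle H(x,\cdot),\mu\rangle\colon\mu\in\HH^p,\ \bar\mu\in D\}.$$
The map $(x,\mu)\mapsto\langle H(x,\cdot),\mu\rangle$ is jointly measurable by the monotone class theorem. By Proposition \ref{prop:YM}(i) and Theorem \ref{thm:selection}, each infimum is measurable in $x$. Thus $\RR H$ is a normal integrand. The operation $\RR$ is monotone, and $\RR H\le H$ because $\HH^p$ contains the Dirac masses. Moreover, $\RR H(x,\cdot)=H(x,\cdot)$ exactly when $H(x,\cdot)$ is closed $\A$-$p$ quasiconvex.

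\begin{proposition}\label{prop:envelope}
Put $F_0=F$, and $F_\beta=\RR(\inf_{\gamma<\beta}F_\gamma)$ for countable ordinals $\beta>0$. There is a countable $\beta>0$ such that $F_\beta(x,\cdot)=\oF(x,\cdot)$ for a.e.\ $x$.
\end{proposition}

\begin{proof}
The integrands $F_\beta$ decrease, so $F_{\beta+1}=\RR F_\beta$. By induction $F_\beta\ge\oF$. For each $D$ the function
$$\beta\mapsto\int_\Omega\arctan\inf_{\xi\in D}F_\beta(x,\xi)\dd x$$
is real-valued and non-increasing on the countable ordinals, hence eventually constant. There are countably many balls $D$. So for some $\beta>0$ and a.e.\ $x$, the functions $F_\beta(x,\cdot)$ and $F_{\beta+1}(x,\cdot)$ have the same infimum on every $D$. Being lower semi-continuous, they coincide. Thus $F_\beta(x,\cdot)$ is a closed $\A$-$p$ quasiconvex minorant of $F(x,\cdot)$, and $F_\beta(x,\cdot)\le\oF(x,\cdot)$.
\end{proof}

\subsection{Necessity and the relaxation formula}

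The next lemma follows the diagonal argument of \cite{Kristensen,Prosinski}. We regularise the integrand by an infimal convolution, which makes continuity unnecessary.

\begin{lemma}\label{lem:realise}
Let $H$ be an integrand with $\II_H[V_0]<\infty$ for some $V_0\in\LL^p$, and let $\nu$ be as in Proposition \ref{prop:YM}(iii). There are $V_m\conv p\bar\nu$ with
$$\limsup_m\II_H[V_m]\le c:=\int_\Omega\langle H(x,\cdot),\nu_x\rangle\dd x .$$
\end{lemma}

\begin{proof}
We may assume $c<\infty$. Let $W_j\conv p\bar\nu$ be a $p$-equiintegrable sequence generating $\nu$, and put
$$H_m(x,\xi)=\min\Big\{m,\ \inf_z\big(H(x,z)+m^2|z-\xi|\big)\Big\}.$$
This function is bounded, measurable in $x$, Lipschitz in $\xi$, and at most $H$. By Theorem \ref{thm:YM} there is $j(m)\ge m$ with $\II_{H_m}[W_{j(m)}]\le c+1/m$. The set $E_m=\{H_m(\cdot,W_{j(m)})=m\}$ has measure at most $(c+1)/m$.

Let $V_m=V_0$ on $E_m$. Elsewhere use Theorem \ref{thm:selection} to choose $V_m$ with
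$$H(x,V_m)+m^2|V_m-W_{j(m)}|\le H_m(x,W_{j(m)})+1/m .$$
Then $|V_m-W_{j(m)}|\le2/m$ off $E_m$. By equiintegrability $V_m-W_{j(m)}\to0$ in $\LL^p$; if $p=\infty$, the convergence is bounded and in measure. Hence $V_m\conv p\bar\nu$. Also $\II_H[V_m]\le c+(1+|\Omega|)/m+\int_{E_m}H(x,V_0)\dd x$, and the right-hand side tends to $c$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$ and let $\A$ be any operator of the form \eqref{eq:A}. Let $F\colon\Omega\times\R^n\to[0,\infty]$ be Lebesgue$\,\otimes\,$Borel measurable, with $\II_F\not\equiv\infty$ on $\LL^p$. Then $\oF$ is a normal integrand, up to a null set of points $x$, and the following hold.

(i) The greatest lower semi-continuous functional below $\II_F$ is $\II_{\oF}$.

(ii) $\II_F$ is lower semi-continuous if and only if $F(x,\cdot)$ is closed $\A_x$-$p$ quasiconvex for a.e.\ $x$.

(iii) Suppose that the sublevel sets of $\II_F$ are relatively weakly compact in $\LL^p$ (weakly* if $p=\infty$). Then for every $V\in\LL^p$
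$$\II_{\oF}[V]=\min\Big\{\liminf_j\II_F[V_j]\colon V_j\conv pV\Big\}.$$
\end{theorem}

The hypothesis of (iii) holds when $1<p<\infty$ and $F\ge C|\xi|^p-C^{-1}$. After adding a constant to the integrand, we recover the main theorem of \cite{Prosinski}.

\begin{proof}
Fix $V_0\in\LL^p$ with $\II_F[V_0]<\infty$. Let $J$ be the supremum of all lower semi-continuous functionals below $\II_F$; it is lower semi-continuous. In Steps 1 and 2 the coefficients are constant. Then $\II_{\oF}\le J$ by Propositions \ref{prop:suff} and \ref{prop:envelope}. Call an integrand $H\le F$ \emph{good} if $J\le\II_H$.

\emph{Step 1. A decreasing limit $H$ of good integrands $H_m$ is good.} Let $\II_H[V]<\infty$ and $\eps>0$. The sets $E_m=\{H_m(\cdot,V)\le H(\cdot,V)+\eps\}$ increase to a set of full measure. Let $V_m=V$ on $E_m$ and $V_m=V_0$ elsewhere. Then $V_m\conv pV$, and
$$J[V_m]\le\II_{H_m}[V_m]\le\II_H[V]+\eps|\Omega|+\int_{\Omega\setminus E_m}F(x,V_0)\dd x .$$
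Let $m\to\infty$ and then $\eps\to0$.

\emph{Step 2. If $H$ is good, so is $\RR H$.} Let $\II_{\RR H}[V]<\infty$ and $\eps>0$. Theorem \ref{thm:selection} gives a measurable family $\nu_x\in\HH^p$ with
$$|\bar\nu_x-V(x)|<\eps,\qquad\langle H(x,\cdot),\nu_x\rangle<\RR H(x,V(x))+\eps\qquad\text{a.e.}$$
Its moments need not be integrable in $x$. We therefore set $\nu^m_x=\nu_x$ on $E_m=\{x\colon\|\nu_x\|_p\le m\}$, and $\nu_x^m=\delta_{V_0(x)}$ elsewhere. Since $J\le\II_H$ and $J$ is lower semi-continuous, Lemma \ref{lem:realise} gives
$$J[\bar\nu^m]\le\II_{\RR H}[V]+\eps|\Omega|+\int_{\Omega\setminus E_m}F(x,V_0)\dd x .$$
The sets $E_m$ increase to a set of full measure and $\bar\nu\in\LL^p$, so $\bar\nu^m\conv p\bar\nu$. Hence $J[\bar\nu]\le\II_{\RR H}[V]+\eps|\Omega|$. As $\eps\to0$ the fields $\bar\nu$ tend uniformly to $V$, and so $J[V]\le\II_{\RR H}[V]$.

The integrand $F$ is good. For countable $\beta>0$, the function $\inf_{\gamma<\beta}F_\gamma$ is the limit of a non-increasing sequence of the $F_\gamma$. By transfinite induction all $F_\beta$ are good. Proposition \ref{prop:envelope} now proves (i) for constant coefficients.

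\emph{Step 3. Variable coefficients.} We move the coefficients into the integrand. For pairs $(V,f)$, where $f=(f_\alpha)_{|\alpha|=k}$, put $\mathcal D(V,f)=\sum\partial^\alpha f_\alpha$. Let $\iota_x\xi=(\xi,(A_\alpha(x)\xi)_\alpha)$. Define $\widetilde F(x,\iota_x\xi)=F(x,\xi)$, and let $\widetilde F(x,\cdot)=\infty$ off the subspace $\iota_x\R^n$.

We have $V_j\conv pV$ for $\A$ exactly when $\iota V_j\conv p\iota V$ for $\mathcal D$. The fields of the form $\iota V$ make up a sequentially closed set. So restriction, and extension by $+\infty$, preserve lower semi-continuity. It follows that $J[V]$ is the envelope of $\II_{\widetilde F}$ evaluated at $\iota V$.

For fixed $x$, a measure $\mu$ belongs to $\HH^p(\A_x)$ exactly when its image under $\iota_x$ belongs to $\HH^p(\mathcal D)$. By Proposition \ref{prop:YM}(i) it is enough to check this for $p=1$. One direction is immediate. For the other, let $(V_j,f_j)\conv1\iota_x\bar\mu$ generate the image. Then $(V_j,f_j)-\iota_xV_j$ is equiintegrable and tends to $0$ in measure, hence in $\LL^1$. Thus $\A_xV_j\to0$ in $\WW^{-k,1}$.

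Restriction and extension by $+\infty$ therefore preserve closed quasiconvexity too. So $\oF(x,\xi)$ is the envelope of $\widetilde F(x,\cdot)$ evaluated at $\iota_x\xi$. The result for $\mathcal D$ now gives (i) and the normality of $\oF$.

\emph{Step 4. Proof of (ii).} Sufficiency follows from (i). Conversely, suppose that $\{\oF<F\}$ projects onto a set of positive measure. By Theorem \ref{thm:selection} there is a field $V$, defined on a set of positive measure, such that $V$ and $\oF(\cdot,V)$ are bounded and $\oF(\cdot,V)<F(\cdot,V)$. Extend it by $V_0$. Then $J[V]=\II_{\oF}[V]<\II_F[V]$, so $\II_F$ is not lower semi-continuous.

\emph{Step 5. Proof of (iii).} Let $J_1[V]$ be the infimum of the set in (iii), so that $J\le J_1\le\II_F$. The weak (or weak*) topology is metrisable on the closure of a sublevel set, and hence so is the convergence $\conv p$. Let $V^i\conv pV$ with $J_1[V^i]\to c<\infty$. A diagonal argument within $\{\II_F\le c+1\}$ gives $V_j\conv pV$ with $\limsup\II_F[V_j]\le c$. Thus $J_1$ is lower semi-continuous and equals $J$. Taking $V^i=V$ shows that the infimum is attained.
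\end{proof}

\begin{remark}
The example given in \cite[Remark 1]{Prosinski} against discontinuous integrands has $N=1$, $\A V=V_2'$ and $F(\xi)=(\xi_1\mp1)^2+\xi_2^2$, the sign depending on whether $\xi_2$ is rational. The non-local formula recorded there is the one obtained when $\A V_j=0$ is imposed exactly. Under the asymptotic constraint the second component may switch between nearby rational and irrational values. The relaxation then has the density $(|\xi_1|-1)_+^2+\xi_2^2$.
\end{remark}

\begin{remark}
Part (iii) fails without compactness, even with an infimum. Let $\A=0$, and let $F$ vanish on $\{\xi\in\R^2\colon|\xi_1|\xi_2=1\}$ and be infinite elsewhere. Then $\oF(0,t)=0$ for $t>0$, so $\oF(0)=0$. If $V_j\rightharpoonup0$ had finite energy, its positive second component would tend to $0$ in $\LL^1$. This would force $|V_j|\to\infty$ in measure, which is impossible.
\end{remark}

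\subsection{The exact constraint}

In this subsection $\A$ has constant coefficients and constant rank, and $p,q$ satisfy \eqref{eq:pq}. Put $\theta=(N-1)(1/p-1/q)$ and fix $0<\sigma<1-\theta$.

Lemma \ref{lem:projection} makes a sequence $\A$-free at the price of an error that is small in $\LL^p$. Such an error may carry infinite energy. We shall trade it for one that is small in $\LL^q$ by repeated local averaging, which keeps all convex energies under control. The iteration is modelled on M\"uller's truncation of gradients near a compact convex set \cite{Muller}; see also \cite{Gallenmuller}. To gain one dimension we use cut-off functions that vary only on well-chosen spheres, an idea employed for gradients in \cite{BS,RS}.

\begin{lemma}\label{lem:local}
Let $W\in\LL^p(B_5)$ be $\A$-free and let $0<s<1$. There are a $2$-Lipschitz function $\zeta$ with $\mathbf 1_{B_1}\le\zeta\le\mathbf 1_{B_2}$, and an $\A$-free field $\phi$ of mean zero with compact support in $B_4$, such that
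$$\|\phi-\zeta(\rho_s*W-W)\|_q\le Cs^\sigma\|W\|_{\LL^p(B_5)} .$$
The constant does not depend on $W$ or $s$.
\end{lemma}

\begin{proof}
Extend $W$ by zero and assume $\|W\|_p=1$. Apply the weak type maximal inequality to $t\mapsto\int_{\partial B_t}|W|^p$. It gives a set $I\subset(1,2)$ with $|I|\ge1/2$ such that
\begin{equation}\label{eq:shell}
\int_{\{||y|-t|<r\}}|W|^p\dd y\le Cr\qquad\text{for all }t\in I,\ r>0 .
\end{equation}
Let $\zeta(x)=|I\cap(|x|,\infty)|/|I|$ and $d(x)=\dist(|x|,I)$. Note that $\zeta$ is constant on $B(x,d(x))$.

The field $Y=\rho_s*W-W$ is $\A$-free in $B_4$. Fix $\eta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and let $\phi=\B(\eta\,\Gamma*(\zeta Y))$. By \eqref{eq:Helmholtz},
$$\phi-\zeta Y=\eta\,[T,\zeta]Y+[\B,\eta]\,\Gamma*(\zeta Y)-\zeta\,\varphi*Y-\zeta\,\Lambda*\A Y .$$
In the second and fourth terms the supports are separated, so $\Gamma$ and $\Lambda$ may be replaced there by Schwartz functions. Each of the last three terms thus has the form $\int\kappa_x(y)Y(y)\dd y$, with $\kappa_x$ uniformly Lipschitz. Since $\int\kappa_xY=\int(\rho_s*\kappa_x-\kappa_x)W$, these terms are bounded by $Cs$.

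For a.e.\ $x$ the commutator has the same form, with the kernel
$$\kappa_x(y)=\mathcal K(x-y)\big(\zeta(y)-\zeta(x)\big).$$
This kernel vanishes on $B(x,d(x))$, and satisfies $|\kappa_x(y)|\le C|x-y|^{1-N}$ and $|\nabla\kappa_x(y)|\le C|x-y|^{-N}$. We claim that
$$|\rho_s*\kappa_x-\kappa_x|(y)\le C\sum_{r\in2^{\mathbb Z},\ r\ge d(x)}\min(r,s)\,r^{-N}\mathbf 1_{B(x,r)}(y).$$
If $|x-y|\ge2s$, the left-hand side is at most $Cs|x-y|^{-N}$, and it vanishes unless $d(x)\le2|x-y|$. So it is controlled by the term with $2|x-y|\le r<4|x-y|$. If $|x-y|<2s$, the same term controls $|\kappa_x(y)|$. In that case $|\rho_s*\kappa_x(y)|$ is at most $Cs^{1-N}$ and vanishes unless $d(x)\le3s$, so it is controlled by the term with $3s\le r<6s$. This proves the claim. Consequently
$$|[T,\zeta]Y|\le C\sum_{r\in2^{\mathbb Z}}\min(r,s)\,a_r,\qquad a_r(x):=\mathbf 1_{\{d\le r\}}(x)\,r^{-N}\int_{B(x,r)}|W|\dd y .$$

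We have $\|a_r\|_p\le C$. H\"older's inequality and \eqref{eq:shell} give $\|a_r\|_\infty\le Cr^{-(N-1)/p}$. Hence $\|a_r\|_q\le Cr^{-\theta}$. For $r>1$ we use $a_r\le Cr^{-N}$ instead. Since $\min(r,s)\le s^\sigma r^{1-\sigma}$, we obtain
$$\|\eta\,[T,\zeta]Y\|_q\le Cs^\sigma\sum_{r\le1}r^{1-\sigma-\theta}+Cs\sum_{r>1}r^{-N}\le Cs^\sigma ,$$
as required.
\end{proof}

\begin{proposition}\label{prop:correct}
Given $\omega\Subset\Omega$ and $R,\eps>0$, there is $\delta>0$ with the following property. Let $W=U+b$ be $\A$-free in $\Omega$, where
$$\|U\|_p+\|b\|_p\le R,\qquad\|b\|_1\le\delta,\qquad b=0\text{ off }\omega .$$
Then there are a set $E\Subset\Omega$ and an $\A$-free field $W'=U'+e$, with the same mean as $W$, such that

(i) $|E|\le\eps$, and $W'=W$ and $U'=U$ off $E$;

(ii) $\|e\|_q\le\eps$;

(iii) $\int_Eg(U')\le2\int_Eg(U)$ for every convex, lower semi-continuous $g\colon\R^n\to[0,\infty]$.
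\end{proposition}

\begin{proof}
We may take $\eps\le1$ so small that all balls of volume at most $\eps$ which meet $\omega$ lie in one compact subset of $\Omega$. For $m\ge1$ put
$$M_m=Mm^2,\qquad s_m=M_m^{-2/\sigma},\qquad\gamma_m=s_m^N/M_m ,$$
where $M$ is large. In particular we require $\prod_m(1+2s_m)\le2$. Constants below do not depend on $M$, $m$ or $\delta$.

Starting from $(U_1,b_1,e_1)=(U,b,0)$, we construct $\A$-free fields $W_m=U_m+b_m+e_m$ such that, for some $\lambda=\lambda(N)<1$,
\begin{equation}\label{eq:induction}
\|U_m\|_p\le2R,\qquad|b_m|\le|b|,\qquad\|b_m\|_1\le\lambda^{m-1}\delta,\qquad\|e_m\|_q\le\eps .
\end{equation}

\emph{Choice of balls.} Assume \eqref{eq:induction} at stage $m$. Then $\|W_m\|_p\le C$. Let
$$h_m=|W_m|^p/M_m+|b_m|/\gamma_m,$$
extended by zero, and let $O_m$ be the open set where its Hardy--Littlewood maximal function exceeds $1$. Then $|b_m|\le\gamma_m$ a.e.\ off $O_m$, and
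\begin{equation}\label{eq:Om}
|O_m|\le C/M_m+C\lambda^{m-1}\delta/\gamma_m .
\end{equation}
The numbers $1/\gamma_m$ grow polynomially in $m$. Choosing first $M$ and then $\delta$, we make the sum over $m$ of the right-hand sides at most $\eps$.

Take a Whitney covering of $O_m$ by balls $B^i$, whose radii $r_i$ are one tenth of the distances from their centres to $O_m^c$, and such that each $5B^i$ meets a bounded number of the other enlarged balls. Since $20B^i$ meets $O_m^c$, the mean of $h_m$ over $5B^i$ is at most $C$. The covering splits into $c_N$ families, in each of which the balls $5B^i$ are disjoint. From one of these we can select finitely many balls, all meeting $\omega$, with
\begin{equation}\label{eq:fraction}
\sum_i\int_{B^i}|b_m|\ge\frac1{2c_N}\int_{O_m}|b_m| .
\end{equation}
From now on $i$ ranges over the selected balls. As $5B^i\subset O_m$ has volume at most $\eps$, it lies in $\Omega$.

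\emph{Averaging.} Apply Lemma \ref{lem:local}, rescaled, to $W_m$ on each $5B^i$ with $s=s_m$. This gives $\zeta_i$ and $\phi_i$. Write $\rho^i=\rho_{s_mr_i}$ and
$$SY=Y+\sum_i\zeta_i(\rho^i*Y-Y),\qquad W_{m+1}=W_m+\sum_i\phi_i .$$
The field $W_{m+1}$ is $\A$-free and has the same mean as $W_m$. The balls $5B^i$ are disjoint, and the mean of $|W_m|^p$ on each is at most $CM_m$. Therefore
$$\|W_{m+1}-SW_m\|_q\le Cs_m^\sigma M_m^{1/p}|\Omega|^{1/q}\le C/M_m .$$
For $g$ as in (iii), Jensen's inequality and the Lipschitz bound on $\zeta_i$ yield
\begin{equation}\label{eq:Jensen}
\int_{5B^i}g(SY)\le\int_{5B^i}(1-\zeta_i+\rho^i*\zeta_i)\,g(Y)\le(1+2s_m)\int_{5B^i}g(Y).
\end{equation}
In particular $S$ has norm at most $1+2s_m$ on $\LL^p$ and $\LL^q$; on $\LL^\infty$ it is a contraction.

Define $U_{m+1}=SU_m$ and $b_{m+1}=\mathbf 1_{O_m}(1-\sum_i\zeta_i)b_m$. The remainder is then
$$e_{m+1}=Se_m+(W_{m+1}-SW_m)+\sum_i\zeta_i\,\rho^i*b_m+\mathbf 1_{O_m^c}b_m .$$
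The last two terms are bounded pointwise by $Cs_m^{-N}\gamma_m=C/M_m$. Hence
$$\|e_{m+1}\|_q\le(1+2s_m)\|e_m\|_q+C/M_m .$$
Iterating gives $\|e_{m+1}\|_q\le2C\sum_\ell M_\ell^{-1}\le\eps$, provided that $M$ was chosen large enough. Likewise $\|U_{m+1}\|_p\le2R$. Clearly $|b_{m+1}|\le|b_m|$, and \eqref{eq:fraction} gives the bound on $\|b_{m+1}\|_1$ with $\lambda=1-1/(2c_N)$. This closes the induction.

\emph{The limit.} Let $E$ be the union of all the balls $5B^i$ selected at any stage. Then $|E|\le\sum|O_m|\le\eps$ by \eqref{eq:Om}. Almost every point belongs to only finitely many $O_m$. At such a point $W_m$ and $U_m$ are eventually constant, and $b_m$ is eventually zero. Call the limits $W'$ and $U'$. The sequences are bounded in $\LL^p$ with $p>1$, so they converge in $\LL^1$. Thus $W'$ is $\A$-free and has the right mean. Properties (ii) and (iii) follow from \eqref{eq:induction}, \eqref{eq:Jensen} and Fatou's lemma.
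\end{proof}

\begin{theorem}\label{thm:exact}
Let $\A$ have constant coefficients and constant rank, and assume \eqref{eq:pq}. Let $G\colon\R^n\to[0,\infty]$ be convex, lower semi-continuous and finite near $0$, with $G(\xi)\ge C^{-1}|\xi|^p-C$. If $q<\infty$, assume also that $G(\xi)\le C(1+|\xi|^q)$. Let $F$ be an integrand such that
$$G(\xi)\le F(x,\xi)\le a(x)+CG(\xi),\qquad a\in\LL^1(\Omega),$$
and such that each $F(x,\cdot)$ is continuous from $K:=\overline{\{G<\infty\}}$ to $[0,\infty]$. Then for every $\A$-free $V\in\LL^p(\Omega)$
$$\II_{\oF}[V]=\min\Big\{\liminf_j\II_F[V_j]\colon V_j\rightharpoonup V\text{ in }\LL^p,\ \A V_j=0\Big\}.$$
The minimum is attained by a sequence for which $V_j-t_jV$ has mean zero and compact support in $\Omega$, for some $t_j\in(0,1]$ tending to $1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we need only construct the sequence, and we may assume $\II_{\oF}[V]<\infty$. Since $G\le\oF$, we have $G(V)\in\LL^1$. Theorem \ref{thm:main}(iii) provides $Z_j\conv pV$ of finite energy with $\II_F[Z_j]\to\II_{\oF}[V]$. We may assume that $\{Z_j\}$ generates a Young measure $\nu$. As $F$ is normal,
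$$\II_{\oF}[V]=\lim_j\II_F[Z_j]\ge\int_\Omega\langle F(x,\cdot),\nu_x\rangle\dd x\ge\int_\Omega\langle\oF(x,\cdot),\nu_x\rangle\dd x\ge\II_{\oF}[V].$$
Equality holds throughout. By Theorem \ref{thm:YM} the sequence $F(\cdot,Z_j)$ is equiintegrable, and hence so is $G(Z_j)$.

Fix $\zeta\in C_c^\infty(\Omega;[0,1])$ and $t\in(0,1)$, and put $U_j=V+\zeta(Z_j-V)$. By convexity $G(U_j)$ is equiintegrable. Lemma \ref{lem:projection} gives $\A$-free fields $W_j=V+\phi_j=U_j+b_j$, where $b_j\to0$ in $\LL^p$ and the $b_j$ are supported in a fixed compact subset of $\Omega$.

Apply Proposition \ref{prop:correct} with $\eps_j\to0$ sufficiently slowly. We obtain sets $E_j$ and $\A$-free fields $W_j'=U_j'+e_j$. These fields are bounded in $\LL^p$, and $W_j'-U_j\to0$ in measure, so $W_j'\rightharpoonup V$. Also, $W_j'-V$ has mean zero and compact support. Since $\int_{E_j}G(U_j')\le2\int_{E_j}G(U_j)\to0$, the sequence $G(U_j')$ is equiintegrable. Next,
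$$G(tW_j')\le tG(U_j')+(1-t)\,G\Big(\frac{t\,e_j}{1-t}\Big).$$
We have $\|e_j\|_q\to0$. So the last term is equiintegrable if $q<\infty$, and uniformly bounded for large $j$ if $q=\infty$. After discarding finitely many terms, $tW_j'$ takes values in $K$ and $F(\cdot,tW_j')$ is equiintegrable. Theorem \ref{thm:YM} gives
$$\lim_j\II_F[tW_j']=\int_\Omega\int_K F\big(x,\,t(1-\zeta(x))V(x)+t\zeta(x)z\big)\dd\nu_x(z)\dd x .$$

The function being integrated is at most $a(x)+C\big(G(0)+G(V(x))+G(z)\big)$, which is integrable. Let $t\uparrow1$ and $\zeta\uparrow1$. By continuity on $K$ and dominated convergence, the right-hand side tends to $\int\langle F(x,\cdot),\nu_x\rangle\dd x=\II_{\oF}[V]$. Since $F$ is coercive, we can extract a diagonal sequence with the required properties.
\end{proof}

\begin{corollary}\label{cor:qc}
Let $F=F(\xi)$ satisfy the hypotheses of Theorem \ref{thm:exact}. Then $F$ is closed $\A$-$p$ quasiconvex if and only if
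$$F(\xi)\le\int_QF(\xi+\phi(x))\dd x$$
for all $\xi\in\R^n$ and all $\A$-free $\phi\in C_c^\infty(Q;\R^n)$ of mean zero.
\end{corollary}

\begin{proof}
For necessity, extend $\phi$ periodically and use the Young measure generated by $\xi+\phi(j\,\cdot)$. Conversely, let $\oF(\xi)<\infty$. Take $V_j$ and $t_j$ from Theorem \ref{thm:exact} for $\Omega=Q$ and $V\equiv\xi$, and extend $V_j$ by $t_j\xi$. For small $s$ the hypothesis gives $F(t_j\xi)\le\int_QF(\rho_s*V_j)$. Since $G(\rho_s*V_j)\le\rho_s*G(V_j)$, Vitali's theorem lets us send $s\to0$, so $F(t_j\xi)\le\II_F[V_j]$. Lower semi-continuity of $F$ then gives $F(\xi)\le\oF(\xi)$.
\end{proof}

\section{Appendix}

We show that continuity and coercivity alone do not suffice in Theorem \ref{thm:exact}.

\begin{proposition}\label{prop:example}
Let $\Omega=(-1,1)^2$ and $\A=\curl$. There is a continuous $F\colon\R^{6\times2}\to[0,\infty]$, infinite outside a bounded set, such that
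$$J_0[V]:=\inf\Big\{\liminf_j\II_F[V_j]\colon V_j\rightharpoonup V,\ \curl V_j=0\Big\}$$
is not an integral functional on $\curl$-free fields.
\end{proposition}

Identify $\R^{6\times2}$ with $\mathbb C^{3\times2}$, and fix unit vectors $n_1,n_2,n_3\in\R^2$ with sum zero. Let $\Sigma$ be the set of matrices with rows $z_an_a$, $a=1,2,3$, where $|z_a|=1$ and $z_1z_2z_3=1$. This torus goes back to \v{S}ver\'ak. The device of recovering its phases from averages at a variable scale appears in \cite{CKK} for maps of the whole plane. We need a local statement, so we include a proof.

\begin{lemma}\label{lem:rigid}
For all small $\eps>0$ the following holds. If $\curl V=0$ and $\dist(V,\Sigma\cup\{0\})\le\eps$ a.e.\ in $\Omega$, then either $|V|\le\eps$ a.e.\ or $\dist(V,\Sigma)\le\eps$ a.e.
\end{lemma}

\begin{proof}
Consider first a weak* limit of such fields on a disc, as $\eps\to0$. Its rows have the form $z_a(n_a\cdot x)n_a$. Weak continuity of the $2\times2$ minors gives $z_1z_2=\bar z_3$ and its cyclic permutations. So the moduli $|z_a|$ are equal, hence constant, and their value is $0$ or $1$. In the second case, integrating $z_1(s)z_2(t)=\bar z_3(-s-t)$ against test functions of $t$ shows that $z_1$ is smooth, and by symmetry so are $z_2$ and $z_3$. Differentiating $z_1z_2z_3=1$ gives $\sum_a(z_a'/z_a)n_a=0$. The three logarithmic derivatives are thus equal, hence constant. Therefore $z_a(t)=c_ae^{i\lambda t}$, with $|c_a|=1$ and $\lambda\in\R$.

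Let $h(t)=\int\rho(y)\cos(ty_1)\dd y$. Fix $t_0>0$ so small that $\tau:=h(t_0)\in(1/2,1)$, that $\beta:=-t_0h'(t_0)/\tau>0$, and that $|h|=\tau$ only at $\pm t_0$. For $0<2r<\dist(x,\partial\Omega)$ let $Z_a(x,r)=\rho_r*(V^a\cdot n_a)(x)$, where $V^a$ is the $a$-th row. For the limits just described, $Z_a$ equals $0$ or $c_ah(\lambda r)e^{i\lambda n_a\cdot x}$. Let $\delta>0$ be small. Rescaling and compactness show that, for small $\eps$, at every point with $|Z_1|=\tau$ we have $Z_a\ne0$ and
\begin{equation}\label{eq:phase}
\frac{r\nabla_xZ_a}{Z_a}=\pm it_0n_a+O(\delta),\qquad\frac{r\partial_rZ_a}{Z_a}=-\beta+O(\delta).
\end{equation}
The sign does not depend on $a$.

In particular $r\mapsto|Z_1(x,r)|$ meets the level $\tau$ at most once, and then crosses it downwards. So the open set $O=\{x\colon|Z_1(x,r)|>\tau\text{ for some }r\}$ agrees a.e.\ with $\{\dist(V,\Sigma)\le\eps\}$.

Suppose that $O$ is neither empty nor $\Omega$. Then some open disc $D\subset O$ has a boundary point $x_0\in\Omega\setminus O$, and $|Z_1(x_0,r)|<\tau$ for all $r$. After shrinking $D$ towards $x_0$, the equation $|Z_1(x,r(x))|=\tau$ defines a smooth function $r$ on $D$, which tends to $0$ at $x_0$. By \eqref{eq:phase}, $|\nabla r|\le1$, so $r(x)\le|x-x_0|$. Define $\Theta\colon D\to\R^2$ by $\pm t_0\,n_a\cdot\Theta(x)=\arg Z_a(x,r(x))$ for $a=1,2$, using continuous branches. The sign is that of \eqref{eq:phase}, which is constant on $D$. Then
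$$\nabla\Theta=r^{-1}\big(\mathrm{Id}+O(\delta)\big).$$
Integrate this around a triangle in $D$. It follows that the means of $1/r$ over its three sides agree up to a factor $1+C\delta$, where $C$ depends only on the shape of the triangle.

Choose coordinates in which $x_0=0$ and the inner normal of $D$ there is $(0,1)$. Let $L_m$ be the segment from $(0,2^{-m-1})$ to $(0,2^{-m})$. The triangles with apex $(2^{-m},2^{-m})$ and bases $L_m$ and $L_{m+1}$ share a side, and they lie in $D$ for large $m$. So the mean of $1/r$ over $L_m$ is $O((1+C\delta)^{2m})$. But this mean is at least $2^m$, a contradiction for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $P$ have first row $(\eps/2)n_1^\perp$ and other rows zero. Put $d=\dist(\cdot,\Sigma\cup\{P\})$ and $F=d/(\eps/2-d)_+$. Then $J_0[P]=0$. The fields with rows $e^{ijn_a\cdot x}n_a$ show that $J_0[0]=0$.

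Let $V=P\,\mathbf 1_{\{x\cdot n_1^\perp>0\}}$. Both $V$ and $P-V$ are $\curl$-free. If $J_0$ were an integral functional, we would have $J_0[V]+J_0[P-V]=J_0[0]+J_0[P]=0$. There would then be $\curl$-free $V_j\rightharpoonup V$ with $\II_F[V_j]\to0$. By Lemma \ref{lem:rigid}, along a subsequence either $V_j\to P$ or $\dist(V_j,\Sigma)\to0$ in $\LL^1$. The first is impossible because $V\not\equiv P$. The second is impossible because $P$ is not in the linear span of $\Sigma$.
\end{proof}

\end{document}
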